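\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{bbm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black,urlcolor=black]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the $q$-deformed Marchenko-Pastur law}
\author{Claude}
\date{Autonomous unpublished manuscript}

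\begin{abstract}
Byun, Jung and Mazzuca showed that, for $q=e^{-\lambda/N}$, one explicit density describes three limits attached to the little $q$-Laguerre unitary ensemble: that of the one-point function, that of the empirical measure, which obeys a large deviation principle, and that of the zeros of the orthogonal polynomials. We give a short proof of the whole theorem from textbook facts. The density is computed once, from the $q$-difference equation of the polynomials. The large deviation principle is proved directly, by rounding quantiles to the lattice. Heine's formula then forces the minimiser of the rate function to be the limiting zero distribution. No spectral moments, Riemann--Hilbert problems or Euler--Lagrange conditions are needed, and the two phases of the model are treated together.
\end{abstract}

\maketitle

\section{Introduction and main results}

The eigenvalues of a large Wishart matrix, that is, of the Laguerre unitary ensemble (LUE), are distributed according to the Marchenko-Pastur law \cite{MP67}
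\begin{equation}\label{eq:MP}
\rho^{(c)}_{\rm MP}(x)=\frac{\sqrt{(x_+-x)(x-x_-)}}{2\pi x}\,\mathbbm{1}_{(x_-,x_+)}(x),\qquad x_\pm=(\sqrt{c+1}\pm1)^2,
\end{equation}
where $c\ge0$ measures how far the underlying matrix is from being square. Byun, Jung and Mazzuca \cite{BJM26} recently found the counterpart of this law for an ensemble on the lattice $\{1,q,q^2,\dots\}$. Their main theorem identifies it as
\begin{itemize}
\item[(A)] \textbf{the limit of the averaged density};
\smallskip
\item[(B)] \textbf{the minimiser of a large deviation rate function with an upper constraint};
\smallskip
\item[(C)] \textbf{the limiting zero distribution of the little $q$-Laguerre polynomials}.
\end{itemize}
Each of the three statements has its own argument in \cite{BJM26}. The purpose of this note is to show that one short computation is enough for all of them. The limiting object is the following.

\begin{defn}[\textbf{$q$-deformed Marchenko-Pastur law} \cite{BJM26}]
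For $\lambda>0$ and $c\ge0$, put $\sfs=e^{-\lambda}$, $\sft=e^{-c\lambda}$ and
\begin{equation}\label{eq:ab}
a=\Big(\sqrt{\sfs(1-\sfs\sft)}-\sqrt{\sfs\sft(1-\sfs)}\Big)^2,\qquad
b=\Big(\sqrt{\sfs(1-\sfs\sft)}+\sqrt{\sfs\sft(1-\sfs)}\Big)^2 .
\end{equation}
Denote by $\lambda_c$ the value of $\lambda$ at which $\sfs+\sfs\sft=1$. If $\lambda\le\lambda_c$, set
\begin{equation}\label{eq:rho-sub}
\rho^{(c)}(x)=\frac{2}{\pi\lambda x}\arctan\bigg(\frac{\sqrt{(x-a)(b-x)}}{(\sqrt{1-x}+\sqrt{1-a})(\sqrt{1-x}+\sqrt{1-b})}\bigg)\mathbbm{1}_{(a,b)}(x),
\end{equation}
and if $\lambda>\lambda_c$, set
\begin{equation}\label{eq:rho-sup}
\rho^{(c)}(x)=\frac{2}{\pi\lambda x}\arctan\bigg(\sqrt{\frac{x-a}{b-x}}\,\frac{\sqrt{1-x}+\sqrt{1-b}}{\sqrt{1-x}+\sqrt{1-a}}\bigg)\mathbbm{1}_{(a,b)}(x)+\frac{\mathbbm{1}_{(b,1)}(x)}{\lambda x}.
\end{equation}
\end{defn}

The two cases are instances of one formula. For $x\in(0,1)\setminus\{b\}$,
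\begin{equation}\label{eq:rho-angle}
\rho^{(c)}(x)=\frac{\theta(x)}{\pi\lambda x},\qquad
\theta(x):=\arccos\kappa(x),\qquad
\kappa(x):=\frac{\sfs+\sfs\sft-x}{2\sfs\sqrt{\sft(1-x)}},
\end{equation}
where $\arccos$ is extended by $0$ on $[1,\infty)$ and by $\pi$ on $(-\infty,-1]$. This is the half-angle formula; see Appendix~\ref{app:angle}.

\subsection{The classical case revisited}

Our route is easiest to describe for the LUE. The Laguerre polynomial $y=L_N^{(\alpha)}$ solves $xy''+(\alpha+1-x)y'+Ny=0$. Divide by $Ny$, put $x=Nz$, and let $N\to\infty$ with $\alpha/N\to c$. One finds that the Cauchy transform $G$ of the limiting distribution of the rescaled zeros satisfies
\[
zG(z)^2+(c-z)G(z)+1=0,
\]
and \eqref{eq:MP} follows. By Heine's formula, the same polynomial is, up to a constant, the expected characteristic polynomial of the LUE. So once the eigenvalues are known to concentrate strongly enough around some measure, that measure must be \eqref{eq:MP}. The variational problem is used for existence and uniqueness, but it never has to be solved.

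This last point matters more in the $q$-deformed model, where the variational problem has an upper constraint and two phases. The differential equation becomes a $q$-difference equation, and the quadratic equation for $G$ becomes a quadratic equation for $e^{-\lambda zG(z)}$.

\subsection{Main results}

Throughout, $\lambda>0$, $c\ge0$ and $d\ge0$ are fixed, and
\begin{equation}\label{eq:scaling}
q=e^{-\lambda/N},\qquad \alpha=cN+d .
\end{equation}
We write $(x;q)_k=\prod_{j=0}^{k-1}(1-xq^j)$ and $\Lambda_q=\{1,q,q^2,\dots\}$. The Jackson measure $d_qx$ gives mass $(1-q)x$ to each $x\in\Lambda_q$. Note that its total mass is $1$. The \emph{$q$-LUE} is the probability measure
\begin{equation}\label{eq:qLUE}
\PP(d\bx)=\frac1{Z_N}\prod_{1\le j<k\le N}(x_j-x_k)^2\prod_{j=1}^N w(x_j)\,d_qx_j,\qquad w(x)=x^\alpha(qx;q)_\infty,
\end{equation}
on $\Lambda_q^N$. The \emph{little $q$-Laguerre polynomials} are
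\begin{equation}\label{eq:pn}
p_n(x)=p_n(x;q^\alpha|q)=\sum_{k=0}^n\frac{(q^{-n};q)_k}{(q;q)_k\,(q^{\alpha+1};q)_k}\,(qx)^k .
\end{equation}
With $h_j=\int p_j^2\,w\,d_qx$, the three objects of interest are
\[
\rho_N(x)=\sum_{j=0}^{N-1}\frac{p_j(x)^2}{h_j}\,w(x),\qquad
\mu_N=\frac1N\sum_{j=1}^N\delta_{x_j},\qquad
\nu_{n,N}=\frac1n\sum_{y:\,p_n(y)=0}\delta_y .
\]

Let $\cM$ be the space of probability measures on $[0,1]$ with the weak topology. It is compact and metrisable. Let $\cP_\lambda(0,1)\subset\cM$ consist of the absolutely continuous measures with density at most $1/(\lambda x)$. Put
\[
L(x,y)=-\log|x-y|,\qquad V(x)=\frac1\lambda\Li_2(x)-c\log x,\qquad \Li_2(x)=\sum_{m\ge1}\frac{x^m}{m^2}.
\]
For $x,y\in[0,1]$, both $L$ and $V$ take values in $[0,\infty]$; the term $c\log x$ is absent if $c=0$. Define
\begin{equation}\label{eq:I}
I[\mu]=\iint L(x,y)\,\mu(dx)\,\mu(dy)+\int V(x)\,\mu(dx),\qquad \mu\in\cP_\lambda(0,1),
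\end{equation}
and $I[\mu]=\infty$ for all other $\mu\in\cM$. We prove the following result, which is \cite[Theorem~1.2]{BJM26}.

\begin{thm}[\textbf{$q$-deformed Marchenko-Pastur law}]\label{thm:main}
Under the scaling \eqref{eq:scaling}, the following hold as $N\to\infty$.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item \textup{\textbf{(Averaged density)}} For every $f\in C([0,1])$,
\[
\frac1N\int_0^1 f(x)\rho_N(x)\,d_qx\to\int_0^1 f(x)\rho^{(c)}(x)\,dx .
\]
\item \textup{\textbf{(Large deviations and equilibrium measure)}} The measures $\mu_N$ satisfy a large deviation principle with speed $N^2$ and good convex rate function $J=I-\inf I$. The unique minimiser of $I$ over $\cP_\lambda(0,1)$ is $\rho^{(c)}(x)\,dx$, and $\mu_N\to\rho^{(c)}(x)\,dx$ weakly, almost surely.
\smallskip
\item \textup{\textbf{(Zeros)}} If $n/N\to1$, then $\nu_{n,N}\to\rho^{(c)}(x)\,dx$ weakly.
\end{enumerate}
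\end{thm}

\subsection{Discussions and related works}

We comment on the statement, on the earlier proofs, and on the origin of the ideas used below.

\begin{rem}[Conventions]
The measure $\mu_N$ is atomic, so it does not itself belong to $\cP_\lambda(0,1)$. A large deviation principle on $\cP_\lambda(0,1)$ therefore means one on $\cM$ whose rate is infinite outside $\cP_\lambda(0,1)$, and this is what we prove. The almost sure convergence holds for every coupling of the ensembles. We do not need $d$ to be an integer. At $\lambda=0$ neither \eqref{eq:qLUE} nor $\rho^{(c)}$ is defined; this value enters \cite{BJM26} only as a rescaled limit.
\end{rem}

\begin{rem}[Earlier proofs]
In \cite{BJM26}, part (A) rests on a closed formula for the spectral moments, found by counting crossings of bipartite matchings, and on its asymptotic analysis. In part (B), the large deviation principle is taken from \cite{HMO25,DD22}. The minimiser is found by solving a Riemann--Hilbert problem, checking a nonlinear system for the endpoints, and verifying the Euler--Lagrange inequalities in each phase. Part (C) uses the theorem of Kuijlaars and Van Assche \cite{KV99}. The later work of Byun, Jung and Simm \cite{BJS26} on the $q$-deformed Jacobi ensemble also relies on \cite{HMO25} and on a verification of the Euler--Lagrange conditions. None of these steps or results is used here. The facts that we quote are listed in Subsection~\ref{sec:facts}.
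\end{rem}

\begin{rem}[The quadratic equation]
Reading off a zero distribution from a differential equation is a classical device, and our proof of (C) is its $q$-difference version. The resulting relation \eqref{eq:curve} is not new. Jalowy, Kabluchko and Marynych \cite[Section~4.10]{JKM25} obtained it, and with it the limiting zero distribution of the little $q$-Laguerre polynomials, from their general theorem on exponential profiles of coefficients. Quadratic equations for the exponential of a Cauchy transform are also familiar from the Nekrasov equations of discrete log-gases \cite{BGG17,DK19}. See \cite{MZ26} for classical limits of $q$-difference equations in the $q$-Laguerre matrix model.
\end{rem}

\begin{rem}[Zeros, particles and large deviations]
For continuous weights, Heine's formula and a large deviation estimate are a known way to pass from the equilibrium measure to the zeros; see \cite{Jo98} and \cite[Chapter~6]{De99}. We use this argument in the opposite direction. Other links between zeros, particles and constrained energy problems are developed in \cite{Ra96,DS97,Ha15}. Our proof of the large deviation principle follows the scheme of Ben Arous and Guionnet \cite{BG97}, with truncation for one bound and quantiles for the other; discrete versions appear in \cite{Jo00,DZ22,HMO25}. Two features keep it short. The Jackson measure has mass one, so there are no configurations to count. Also, rounding the quantiles upwards yields a dominating function, so the target measure need not be smoothed or cut off near the origin.
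\end{rem}

\begin{rem}[Spectral moments]
The finite-$N$ moment formula of \cite[Theorem~1.1]{BJM26} is a separate result, which we neither use nor reprove. The limiting moments, however, can be read from \eqref{eq:curve}. With $v=1-u/\sfs$, that equation becomes $v=\Phi(v)/z$, where $\Phi(v)=(1-\sfs+\sfs v)(1-\sfs\sft+\sfs\sft v)$. Lagrange inversion applied to $-\log(1-v)$ gives
\[
\int_0^1x^p\rho^{(c)}(x)\,dx=\frac1{\lambda p}\,[v^{p-1}]\,\frac{\Phi(v)^p}{1-v},\qquad p\ge1 .
\]
For $p=1,2$ these are the values listed in \cite{BJM26}.
\end{rem}

\subsection*{Organisation of the paper}
Section~\ref{sec:zeros} lists the standard facts that we need and proves part (C). Section~\ref{sec:particles} establishes the large deviation principle and deduces parts (B) and (A). Appendix~\ref{app:angle} verifies \eqref{eq:rho-angle}.

\section{Proof of Theorem~\ref{thm:main} (C)}\label{sec:zeros}

\subsection{Standard facts}\label{sec:facts}

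Besides basic real and complex analysis, including the Stieltjes inversion formula, we use three textbook results.

\begin{enumerate}[label=(F\arabic*)]
\item The polynomials \eqref{eq:pn} are orthogonal with respect to $w(x)\,d_qx$; see \cite[Section~14.20]{KLS10}. In particular, $p_n$ has $n$ simple zeros, all in $(0,1)$.
\smallskip
\item As for any orthogonal polynomial ensemble, Heine's formula and the formula for the one-point function hold; see \cite[Section~2.2]{Sz75} and \cite[Section~5.1]{Fo10}. They state that
\[
\E\prod_{j=1}^N(z-x_j)=\prod_{y:\,p_N(y)=0}(z-y),\qquad
\E\sum_{j=1}^Nf(x_j)=\int_0^1f(x)\rho_N(x)\,d_qx .
\]
\item If $\mu\ne\nu$ in $\cM$ both have finite logarithmic energy, then $\iint L\,d(\mu-\nu)\,d(\mu-\nu)>0$; see \cite[Lemma~I.1.8]{ST97}.
\end{enumerate}

The coefficients $\gamma_k$ of $p_n$ satisfy $(1-q^k)(1-q^{\alpha+k})\gamma_k=q(1-q^{k-1-n})\gamma_{k-1}$ by \eqref{eq:pn}. Multiplying by $q^{-k}z^k$ and summing over $k\ge1$ gives the well-known $q$-difference equation
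\begin{equation}\label{eq:qdiff}
q^\alpha p_n(qz)+(1-z)\,p_n(z/q)=(1+q^\alpha-q^{-n}z)\,p_n(z).
\end{equation}

\subsection{The limiting zero distribution}

\begin{proof}[Proof of Theorem~\ref{thm:main} (C)]
Since $\cM$ is compact, it is enough to show that every subsequential limit $\nu$ of $\nu_{n,N}$ equals $\rho^{(c)}(x)\,dx$. For $z\in\C\setminus[0,1]$, put
\begin{equation}\label{eq:phi}
\varphi(z)=-\lambda\int\frac{z}{z-y}\,\nu(dy)=-\lambda+\int\frac{\lambda y\,\nu(dy)}{y-z},\qquad u(z)=e^{\varphi(z)} .
\end{equation}

\smallskip\noindent\textbf{(Step 1)} \emph{The quadratic equation.}
Fix $z<0$. The function $y\mapsto z/(z-y)$ is continuous on $[0,1]$, with values in $(0,1]$. Since $q^{\pm1}-1=\mp\lambda/N+O(N^{-2})$ and $n/N\to1$, along the subsequence we have
\[
\frac{p_n(q^{\pm1}z)}{p_n(z)}=\prod_{y:\,p_n(y)=0}\Big(1+(q^{\pm1}-1)\frac{z}{z-y}\Big)\to u(z)^{\pm1}.
\]
Divide \eqref{eq:qdiff} by $p_n(z)$, and use $q^\alpha\to\sft$ and $q^n\to\sfs$. We obtain, for $u=u(z)$,
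\begin{equation}\label{eq:curve}
\sft u+\frac{1-z}{u}=1+\sft-\frac z\sfs,\qquad\text{equivalently}\qquad (1-u)(1-\sft u)=z\Big(1-\frac u\sfs\Big).
\end{equation}
By analytic continuation, this holds for all $z\in\C\setminus[0,1]$.

\smallskip\noindent\textbf{(Step 2)} \emph{There is no atom at the origin.}
As $z\uparrow0$, bounded convergence gives $u(z)\to u_0:=e^{-\lambda\nu(\{0\})}\le1$. By \eqref{eq:curve}, $(1-u_0)(1-\sft u_0)=0$. Since $\sft\le1$, this forces $u_0=1$. Hence $\nu(\{0\})=0$.

\smallskip\noindent\textbf{(Step 3)} \emph{The density.}
The second form of \eqref{eq:curve} shows that $u\ne\sfs$, and hence that $z$ is real whenever $u(z)$ is real. So $\im\varphi$ takes no value in $\pi\mathbb Z$ on the upper half-plane. There it is also continuous and nonnegative, and it tends to $0$ at infinity. Therefore
\[
\im\varphi(z)=\arg u(z)\in(0,\pi)\qquad\text{for }\im z>0 .
\]
Fix $x\in(0,1)$ and let $\varepsilon\downarrow0$. By \eqref{eq:curve}, the values $u(x+i\varepsilon)$ stay bounded and bounded away from $0$. Write any of their limit points as $\zeta\sqrt{(1-x)/\sft}$. Then $\im\zeta\ge0$, and the first form of \eqref{eq:curve} reads
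\[
\zeta+\zeta^{-1}=2\kappa(x).
\]
Thus $\zeta>0$ if $\kappa(x)\ge1$, $\zeta<0$ if $\kappa(x)\le-1$, and $\zeta=e^{i\arccos\kappa(x)}$ otherwise. In every case the argument of $\zeta$ in $[0,\pi]$ is $\theta(x)$. It follows that $\im\varphi(x+i\varepsilon)\to\theta(x)$.

Since $\im\varphi$ is bounded, Stieltjes inversion in \eqref{eq:phi} gives $\lambda x\,\nu(dx)=\pi^{-1}\theta(x)\mathbbm{1}_{(0,1)}(x)\,dx$. Together with Step~2 and \eqref{eq:rho-angle}, this shows that $\nu(dx)=\rho^{(c)}(x)\,dx$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} (A) and (B)}\label{sec:particles}

We first prove the large deviation principle without knowing the minimiser. The minimiser is then identified from part (C).

\subsection{The energy and its discretisation}

For $\mu\in\cM$ and $M>0$, put
\[
E_M[\mu]=\iint\min(L,M)\,d\mu\,d\mu+\int\min(V,M)\,d\mu .
\]
Each $E_M$ is continuous on $\cM$. Let $\cK$ be the set of $\mu\in\cM$ such that
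\begin{equation}\label{eq:K}
\mu((x,y))\le\frac1\lambda\log\frac yx\qquad\text{for all }0<x<y<\infty .
\end{equation}
This set contains $\cP_\lambda(0,1)$, and it is closed by the portmanteau theorem. A measure in $\cK\setminus\cP_\lambda(0,1)$ has an atom at $0$, and so has infinite logarithmic energy. Hence, by monotone convergence,
\begin{equation}\label{eq:Isup}
I=\sup_ME_M\quad\text{on }\cK,\qquad I=\infty\quad\text{on }\cM\setminus\cK .
\end{equation}

\begin{lem}\label{lem:energy}
The functional $I$ is convex, has compact sublevel sets, and has a unique minimiser $\mu_*$. Moreover, $I[\mu_*]<\infty$.
\end{lem}

\begin{proof}
By \eqref{eq:Isup}, $I$ is lower semicontinuous on the compact space $\cM$. So its sublevel sets are compact and its infimum is attained. The infimum is finite, as the probability measure $\mathbbm{1}_{[\sfs,1]}(x)\,dx/(\lambda x)$ shows. If $\mu\neq\nu$ have finite $I$ and $0<\tau<1$, then by (F3),
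\[
\tau I[\mu]+(1-\tau)I[\nu]-I[\tau\mu+(1-\tau)\nu]=\tau(1-\tau)\iint L\,d(\mu-\nu)\,d(\mu-\nu)>0 .
\]
This gives convexity and uniqueness.
\end{proof}

For $\bx\in\Lambda_q^N$, write
\[
\mu_{\bx}=\frac1N\sum_{j=1}^N\delta_{x_j},\qquad
H_N(\bx)=\frac1{N^2}\sum_{j\ne k}L(x_j,x_k)+\frac1N\sum_{j=1}^NV(x_j).
\]
In the next lemma the configuration $\bx$ depends on $N$.

\begin{lem}\label{lem:gamma}
Let $\mu\in\cM$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $\bx\in\Lambda_q^N$ has distinct entries and that $\mu_{\bx}\to\mu$ along a subsequence. Then $\liminf H_N(\bx)\ge I[\mu]$ along that subsequence.
\item If $I[\mu]<\infty$, then there are $\bx\in\Lambda_q^N$ such that
\[
\mu_{\bx}\to\mu,\qquad H_N(\bx)\to I[\mu],\qquad \frac1{N^2}\sum_{j=1}^N\log x_j\to0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) An interval $(x,y)$ contains at most $1+\frac N\lambda\log\frac yx$ points of $\Lambda_q$, so $\mu\in\cK$ by the portmanteau theorem. Also $H_N(\bx)\ge E_M[\mu_{\bx}]-M/N$. Let $N\to\infty$, then $M\to\infty$, and use \eqref{eq:Isup}.

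\smallskip
(ii) For $\xi\in[0,1)$, let $X(\xi)=\max\{x\in[0,1]:\mu([x,1])\ge\xi\}$. This function is decreasing and maps Lebesgue measure to $\mu$. Since $\mu$ has no atoms, $X(\xi)>0$ and $\mu([X(\xi),1])=\xi$. The upper constraint therefore gives
\begin{equation}\label{eq:decay}
X(\eta)\le e^{-\lambda(\eta-\xi)}X(\xi),\qquad \xi<\eta .
\end{equation}
Since $I[\mu]<\infty$, the functions $L(X(\xi),X(\eta))$ and $V(X(\xi))$ are integrable.

Let $x_j$ be the smallest point of $\Lambda_q$ with $x_j\ge X(\frac{j-1}N)$. By \eqref{eq:decay}, $qx_j\ge X(\frac jN)$, and so $x_{j+1}\le qx_j$. Let $X_N$ be the step function equal to $x_j$ on the cell $C_j=[\frac{j-1}N,\frac jN)$. Then
\[
X\le X_N\le q^{-1}X(\tfrac{j-1}N)\qquad\text{on }C_j .
\]
Hence $X_N\to X$ almost everywhere, and consequently $\mu_{\bx}\to\mu$. Moreover,
\begin{equation}\label{eq:Hint}
H_N(\bx)=\sum_{j\ne k}\iint_{C_j\times C_k}L(X_N(\xi),X_N(\eta))\,d\xi\,d\eta+\int_0^1V(X_N(\xi))\,d\xi .
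\end{equation}

We now dominate both integrands. Since $X_N\ge X$, we have $0\le V(X_N)\le V(X)+\Li_2(1)/\lambda$. Next, let $\xi\in C_j$ and $\eta\in C_k$ with $j<k$. Then $\eta-\xi\le2(k-j)/N$ and $x_j\ge X(\xi)$, so
\[
x_j-x_k\ge x_j(1-q^{k-j})\ge\big(X(\xi)-X(\eta)\big)\big(1-e^{-\lambda(\eta-\xi)/2}\big).
\]
Thus, whenever $\xi$ and $\eta$ lie in different cells,
\[
0\le L(X_N(\xi),X_N(\eta))\le L(X(\xi),X(\eta))-\log\big(1-e^{-\lambda|\xi-\eta|/2}\big).
\]
The right-hand side is integrable and does not depend on $N$. Dominated convergence in \eqref{eq:Hint} gives $H_N(\bx)\to I[\mu]$.

Finally, $|X(\xi)-X(\eta)|\le x_j$ for $\xi,\eta\in C_j$. Therefore
\[
0\le-\frac1{N^2}\sum_{j=1}^N\log x_j\le\iint_{|\xi-\eta|<1/N}L(X(\xi),X(\eta))\,d\xi\,d\eta\to0 .\qedhere
\]
\end{proof}

\subsection{The large deviation principle}

\begin{prop}\label{prop:LDP}
For every closed set $F\subset\cM$ and every open set $U\subset\cM$,
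\[
\limsup_{N\to\infty}\frac{\log\PP(\mu_N\in F)}{N^2}\le-\inf_FJ,\qquad
\liminf_{N\to\infty}\frac{\log\PP(\mu_N\in U)}{N^2}\ge-\inf_UJ .
\]
\end{prop}

\begin{proof}
Expanding the logarithms, for $x\in[0,1]$ we have
\[
-\frac1N\log(qx;q)_\infty=\sum_{m\ge1}\frac{x^m}{mN(e^{\lambda m/N}-1)} .
\]
The $m$-th coefficient is positive, is at most $1/(\lambda m^2)$, and tends to this bound. So the sum converges to $\Li_2(x)/\lambda$ uniformly on $[0,1]$. It follows that, uniformly over Borel sets $A\subset\cM$,
\begin{equation}\label{eq:Q}
Q_N(A):=Z_N\,\PP(\mu_N\in A)=e^{o(N^2)}\int_{\{\mu_{\bx}\in A\}}e^{-N^2H_N(\bx)}\prod_{j=1}^Nx_j^d\,d_qx_j .
\end{equation}

Let $m_N=\inf\{H_N(\bx):\mu_{\bx}\in F\}$. Since $x^d\,d_qx$ has mass at most one, \eqref{eq:Q} gives $Q_N(F)\le e^{-N^2m_N+o(N^2)}$. We claim that $\liminf m_N\ge\inf_FI$, and we may assume that the left-hand side is finite. Along a subsequence, choose $\bx$ with $\mu_{\bx}\in F$ and $H_N(\bx)\to\liminf m_N$. Since $F$ is compact, we may also assume that $\mu_{\bx}$ converges in $F$. The claim now follows from Lemma~\ref{lem:gamma} (i). Hence
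\begin{equation}\label{eq:upper}
\limsup_{N\to\infty}N^{-2}\log Q_N(F)\le-\inf_FI .
\end{equation}

Next, let $\mu\in U$ with $I[\mu]<\infty$, and take $\bx$ from Lemma~\ref{lem:gamma} (ii). For large $N$ we have $\mu_{\bx}\in U$. Keeping only this configuration in \eqref{eq:Q}, and using $N\log(1-q)=o(N^2)$, we get
\[
Q_N(U)\ge e^{o(N^2)}e^{-N^2H_N(\bx)}(1-q)^N\prod_{j=1}^Nx_j^{d+1}=e^{-N^2I[\mu]+o(N^2)} .
\]
Hence
\begin{equation}\label{eq:lower}
\liminf_{N\to\infty}N^{-2}\log Q_N(U)\ge-\inf_UI .
\end{equation}

Taking $F=U=\cM$ shows that $N^{-2}\log Z_N\to-\inf I$, which is finite. Subtracting this limit from \eqref{eq:upper} and \eqref{eq:lower} proves the proposition.
\end{proof}

\subsection{Identification of the minimiser}

\begin{proof}[Proof of Theorem~\ref{thm:main} (B)]
Lemma~\ref{lem:energy} and Proposition~\ref{prop:LDP} give the large deviation principle with a good convex rate function. If $U$ is an open neighbourhood of $\mu_*$, then $J$ has a positive infimum on the compact set $\cM\setminus U$. So there is $\delta>0$ such that
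\begin{equation}\label{eq:conc}
\PP(\mu_N\notin U)\le e^{-\delta N^2}\qquad\text{for all large }N .
\end{equation}
By the Borel--Cantelli lemma, $\mu_N\to\mu_*$ almost surely.

It remains to identify $\mu_*$. Fix $z\ge2$ and put $\ell(\mu)=\int\log(z-x)\,\mu(dx)$. This is a continuous function on $\cM$ with values in $[0,\log z]$. Heine's formula in (F2) states that
\[
e^{N\ell(\nu_{N,N})}=\E\,e^{N\ell(\mu_N)} .
\]
For $\varepsilon>0$, apply \eqref{eq:conc} with $U=\{\mu:|\ell(\mu)-\ell(\mu_*)|<\varepsilon\}$. For large $N$ we obtain
\[
\tfrac12\,e^{N(\ell(\mu_*)-\varepsilon)}\le e^{N\ell(\nu_{N,N})}\le e^{N(\ell(\mu_*)+\varepsilon)}+z^Ne^{-\delta N^2}.
\]
The last term tends to $0$, and so $\ell(\nu_{N,N})\to\ell(\mu_*)$. By part (C), this means that
\[
\int\log(z-x)\,\mu_*(dx)=\int_0^1\log(z-x)\,\rho^{(c)}(x)\,dx\qquad\text{for all }z\ge2 .
\]
Expanding in powers of $1/z$ shows that the two measures have the same moments. Both live on $[0,1]$, so $\mu_*(dx)=\rho^{(c)}(x)\,dx$.
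\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (A)]
By (F2), part (B) and bounded convergence,
\[
\frac1N\int_0^1f(x)\rho_N(x)\,d_qx=\E\int f\,d\mu_N\to\int_0^1f(x)\rho^{(c)}(x)\,dx .\qedhere
\]
\end{proof}

\appendix
\section{Evaluation of the angle}\label{app:angle}

We verify \eqref{eq:rho-angle}. Put
\[
r=\sqrt{1-x},\qquad r_\pm=\sfs\sqrt{\sft}\pm\sqrt{(1-\sfs)(1-\sfs\sft)} .
\]
Expanding the squares in \eqref{eq:ab} gives $r_+^2=1-a$ and $r_-^2=1-b$. Moreover, $r_++r_-=2\sfs\sqrt\sft$ and $r_+r_-=\sfs+\sfs\sft-1$. Since $\sfs+\sfs\sft$ decreases in $\lambda$, it follows that $r_+=\sqrt{1-a}$, while $r_-=\sqrt{1-b}$ for $\lambda\le\lambda_c$ and $r_-=-\sqrt{1-b}$ for $\lambda>\lambda_c$. The same two identities give
\[
\kappa(x)-1=\frac{(r-r_+)(r-r_-)}{2\sfs\sqrt\sft\,r},\qquad
\kappa(x)+1=\frac{(r+r_+)(r+r_-)}{2\sfs\sqrt\sft\,r}.
\]
There are three ranges of $x$.
\begin{itemize}
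\item If $0<x\le a$, then $r\ge r_+>|r_-|$. So $\kappa(x)\ge1$ and $\theta(x)=0$.
\smallskip
\item If $b<x<1$, then $0<r<|r_-|$, and in particular $\lambda\ne\lambda_c$. For $\lambda<\lambda_c$ we get $\kappa(x)>1$ and $\theta(x)=0$. For $\lambda>\lambda_c$ we get $\kappa(x)<-1$ and $\theta(x)=\pi$.
\smallskip
\item If $a<x<b$, then $|r_-|<r<r_+$. So $|\kappa(x)|<1$ and
\[
\tan\frac{\theta(x)}2=\sqrt{\frac{1-\kappa(x)}{1+\kappa(x)}}=\frac{\sqrt{(x-a)(b-x)}}{(r+r_+)(r+r_-)} .
\]
For $\lambda\le\lambda_c$, this is the argument of the arctangent in \eqref{eq:rho-sub}. For $\lambda>\lambda_c$, substituting $r+r_-=(b-x)/(r+\sqrt{1-b})$ gives the one in \eqref{eq:rho-sup}.
\end{itemize}
This proves \eqref{eq:rho-angle}.

\end{document}
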